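\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\env}{\mathfrak U(\mathfrak g)}
\newcommand{\ball}{\mathcal K}
\newcommand{\opw}{\mathcal O_w}
\newcommand{\Cloc}{C_{\mathrm{loc}}\{M\}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb R)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Subspaces with equal closure for Lie groups}
\author{Claude}
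\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jeu showed that, under Carleman conditions along a basis of $\R^n$, polynomials, trigonometric functions and test functions generate subspaces with equal closure. He proposed an extension to certain classes of Lie groups, with the enveloping algebra in the role of the polynomials. We prove the theorem for all connected Lie groups and determine the exact hypothesis.

Let growth bounds be given for the powers of finitely many elements of the Lie algebra. They force equal closure in all representations if and only if the directions satisfying Carleman's condition generate a dense subgroup. For unitary and Banach representations a weaker condition suffices, namely the divergence of an infinite product of subsets of the group. For strongly logarithmically convex bounds this condition is also necessary. On $\SL$ it is an explicit condition of Hille type, which holds well beyond Carleman's range.
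\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

In this paper we extend the main theorem of \cite{deJeu} from $\R^n$ to an arbitrary connected Lie group, and we determine under which growth conditions the extension is true.

Let us recall that theorem. A bounded function $w\geq0$ on $\R^n$ is a quasi-analytic weight if, for some basis $v_1,\ldots,v_n$,
\begin{equation}\label{eq:qa}
\sum_{m=1}^\infty\Vert (v_j,x)^m w(x)\Vert_\infty^{-1/m}=\infty\quad(j=1,\ldots,n).
\end{equation}
Let $\opw$ be the space of smooth $f$ such that all $w\,\partial^\alpha f$ vanish at infinity, with the seminorms $\Vert w\,\partial^\alpha f\Vert_\infty$. For quasi-analytic $w$, the polynomials, the test functions, and the span of the exponentials with spectral parameters in a somewhere dense set are all dense in $\opw$. Their images under continuous linear maps therefore have equal closure \cite[Theorems 4.13 and 5.1]{deJeu}.

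In \cite[Section 7]{deJeu} this is interpreted as a statement about the enveloping algebra, the convolution algebra and the group algebra of $\R^n$. An extension to nilpotent groups and to series of representations of reductive groups is tentatively predicted there. It is also asked which conditions make a smooth function on a Lie group vanish as soon as all its derivatives vanish at one point.

Let $G$ be a connected Lie group with Lie algebra $\g$ and complex enveloping algebra $\env$. Let $\pi$ be a representation of $G$ on a locally convex space. We say that a smooth vector $v$ has the \emph{equal closure property} if the closure of $\pi(L)v$ is the same for all admissible spaces $L$ of compactly supported distributions on $G$ (Definition~\ref{def:admissible}). Among these spaces are $\env$, $C_c^\infty(G)$, and the span of the point masses on any set whose closure has positive Haar measure.

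Our hypotheses are modelled on \eqref{eq:qa}. Fix arbitrary $X_1,\ldots,X_p\in\g$ and positive nondecreasing sequences $\mu_1,\ldots,\mu_p$, and put $M_j(m)=\mu_j(1)\cdots\mu_j(m)$. A smooth vector $v$ is \emph{of class $M$} if for every continuous seminorm $q$ there is a constant $A$ such that
\[
q(\pi(X_j)^mv)\leq A^{m+1}M_j(m)\quad(1\leq j\leq p,\ m\geq0).
\]
No bounds on mixed derivatives are assumed. We call $X_j$ a \emph{Carleman direction} if $\sum_m1/\mu_j(m)=\infty$ or, equivalently, $\sum_mM_j(m)^{-1/m}=\infty$.

\begin{theorem}\label{thm:all}
All vectors of class $M$ in all representations of $G$ have the equal closure property if and only if the one-parameter groups of the Carleman directions generate a dense subgroup of $G$.
\end{theorem}

For $G=\R^n$ this contains the theorem recalled above. For unitary representations, which are the setting proposed in \cite{deJeu}, the answer is different. Assume that $\mu_j(m)\geq m$. This can be arranged by enlarging $\mu_j$, without changing the Carleman directions. Put
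\begin{equation}\label{eq:scale}
B_m=\conv\{\pm X_j/\mu_j(m)\mid 1\leq j\leq p\}
\end{equation}
and, for $c>0$,
\begin{equation}\label{eq:product}
\begin{split}
\Pi_m(c)&=\Bigl\{\exp(t_1Y_1)\cdots\exp(t_kY_k)\Bigm| k\geq1,\ Y_i\in B_m,\ \sum|t_i|\leq c\Bigr\},\\
\Gamma(N,c)&=\bigcup_{N'\geq N}\Pi_N(c)\,\Pi_{N+1}(c)\cdots\Pi_{N'}(c).
\end{split}
\end{equation}
We say that $B=\{B_m\}$ \emph{diverges} if $\Gamma(N,c)$ is dense in $G$ for all $N\geq1$ and $c>0$. On the real line this is Carleman's condition. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\mu_j(m)\geq m$ for all $j$ and $m$.
\begin{enumerate}
\item If $B$ diverges, then every vector of class $M$ in a representation of moderate growth has the equal closure property. This includes all unitary and all Banach representations.
\item If $B$ does not diverge and the sequences $\mu_j(m)/m$ are nondecreasing, then the regular representation on $L_2(G)$ contains a vector of class $M$ without the equal closure property.
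\end{enumerate}
\end{theorem}

The monotonicity in the second part is the usual strong logarithmic convexity of $M_j$. Some restriction is needed there (Remark~\ref{rem:mautner}). We have not been able to decide whether $\mu_j(m)\geq m$ alone is enough.

The two criteria agree on abelian and on compact groups, but not in general. Take $G=\SL$, $X_1=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $X_2=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and
\begin{equation}\label{eq:example}
\mu_1(m)=m,\qquad\mu_2(m)=m\log^\beta(m+2)\quad(\beta\geq0).
\end{equation}
Then equal closure holds in all representations precisely when $\beta\leq1$, and in all unitary representations precisely when $\beta<2$.

Let us describe the relation with earlier work. For analytic vectors the equal closure property goes back to Harish-Chandra \cite{HC}; see also \cite{Nelson}. Quasi-analytic vectors of operators were introduced by Nussbaum \cite{Nussbaum}. The quasi-analyticity theorems on noncommutative groups and symmetric spaces that are known to us use one Carleman sequence for all directions. Typically this is done through powers of a Laplacian, following Chernoff \cite{Chernoff}; see \cite{BPR,GMT} and, for compact groups, \cite{BP}. The passage from separate to joint estimates has been studied for analytic and Gevrey vectors in \cite{Goodman,FS,GW,terElst}. We need it for arbitrary elements of $\g$ and unrelated sequences, and we give a direct proof. The sufficiency of divergence is then obtained by Bang's method \cite{Bang}. For the necessity we adapt the classical infinite convolution \cite[Theorem 1.3.5]{Hormander}. The difficulty here is that every new factor conjugates the derivatives that have already been estimated.

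Section~\ref{sec:notations} contains the notations and a uniform version of Chow's theorem. Mixed derivatives are estimated in Section~\ref{sec:joint}. In Section~\ref{sec:qa} we prove the Denjoy--Carleman theorems on $G$ that answer the question from \cite{deJeu}. Theorems~\ref{thm:all} and~\ref{thm:main} are deduced in Section~\ref{sec:closure}, and Section~\ref{sec:applications} gives applications.

\section{Notations and auxiliary results}\label{sec:notations}

Let $n=\dim G\geq1$. We fix a Euclidean norm $|\,.\,|$ on $\g$ and the corresponding left invariant metric on $G$. The distance from $g$ to $e$ is $|g|$, and $\ball(g,r)$ is the closed ball with center $g$ and radius $r$. We put $R(h)f(g)=f(gh)$ and take $L_2(G)$ with respect to a right Haar measure. Elements of $\g$ act as left invariant vector fields. In a \emph{word} $Y_m\cdots Y_1\in\env$ the letter $Y_1$ acts first. A smooth function $f$ is \emph{flat} at $x$ if $Df(x)=0$ for all $D\in\env$. A class of smooth functions is \emph{quasi-analytic} if none of its nonzero elements is flat at any point.

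A \emph{representation} is a jointly continuous linear action on a complete Hausdorff locally convex space. It has \emph{moderate growth} if for each continuous seminorm $q$ there are a continuous seminorm $q'$ and $a\geq0$ such that $q(\pi(g)v)\leq e^{a|g|}q'(v)$ for all $g$ and $v$.

We use the Denjoy--Carleman theorem in the following form \cite[Section 1.3]{Hormander}. Let $\mu$ be positive and nondecreasing, and consider smooth functions $u$ on an interval such that $|u^{(m)}|\leq A^{m+1}\mu(1)\cdots\mu(m)$ for some $A$ and all $m$. If $\sum1/\mu(m)=\infty$, this class is quasi-analytic. Otherwise it contains nonzero functions with arbitrarily small support.

Replacing $\mu(m)$ by $\max(\mu(m),m)$ preserves the divergence of the series. Indeed, if $\mu(k)\leq k$, then the new terms with $k/2<m\leq k$ add up to at least $1/2$. If this happens for finitely many $k$ only, the tail of the series is unchanged.

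It costs little to work with more general sets than those in \eqref{eq:scale}.

\begin{definition}
A \emph{scale} is a decreasing sequence $B=\{B_m\}_{m=1}^\infty$ of nonempty compact convex symmetric subsets of $\g$. It is \emph{regular} if $\{mB_m\}$ is also decreasing. Divergence is defined by \eqref{eq:product}, as before. The class $C\{B\}$ consists of the $f\in C^\infty(G)$ for which there are $A,a>0$ with
\[
|Y_m\cdots Y_1f(g)|\leq A^{m+1}e^{a|g|}\quad(g\in G,\ m\geq0,\ Y_k\in B_k).
\]
The class $\Cloc$ consists of the $f\in C^\infty(G)$ that satisfy $|X_j^mf|\leq A^{m+1}M_j(m)$ for all $j$ and $m$ on each compact set, with $A$ depending on the set.
\end{definition}

\begin{remark}\label{rem:dilation}
We have $\Pi_m(c)^{-1}=\Pi_m(c)$ and $\Pi_m(c)\Pi_m(c')=\Pi_m(c+c')$. For an integer $K\geq1$ it follows that $\Pi_{Km}(c)\cdots\Pi_{Km+K-1}(c)\subset\Pi_{Km}(Kc)$. Hence the scale $\{B_{Km}\}$ diverges whenever $B$ does.
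\end{remark}

The point of the next lemma is that its constants do not deteriorate when the $Y_j$ become small or almost dependent. Results of this type are familiar from the geometry of vector fields \cite{NSW,SS}, and the Noetherian argument is borrowed from that theory. We include a proof.

\begin{lemma}\label{lem:chow}
Let $p\geq1$. There is $\kappa\geq1$, and for each $0<\delta\leq1$ there are $\eta,C_0>0$, with the following properties. Let $Y_1,\ldots,Y_p\in\g$, with $|Y_j|\leq1$, generate a subalgebra $\s$ of dimension $d$.
\begin{enumerate}
\item There is a compact convex symmetric set $Q\subset\s$ containing the $Y_j$ such that $[Q,Q]\subset\kappa Q$.
\item There are indices $j_1,\ldots,j_d$ and $\tau\in\R^d$ with $|\tau|_\infty+2\eta\leq\delta$ for which the following holds. Put
\[
\Phi(t)=\exp(t_1Y_{j_1})\cdots\exp(t_dY_{j_d}),\qquad\Delta=\{t\in\C^d\mid|t-\tau|_\infty<2\eta\}.
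\]
For each $Z\in Q$ there is a holomorphic vector field $V_Z$ on $\Delta$, real at real points and with coefficients bounded by $C_0$, such that
\[
V_Z(f\circ\Phi)(t)=\frac d{ds}\Big|_{s=0}f(\exp(sZ)\Phi(t))\quad(f\in C^\infty(G),\ t\in\Delta\cap\R^d).
\]
\item Every product $\exp(s_1Z_1)\cdots\exp(s_kZ_k)$ with $Z_i\in Q$ and $\sum|s_i|\leq\eta/C_0$ is a product of $2d$ factors $\exp(tY_j)$ with $|t|\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The iterated brackets of the $Y_j$ are polynomial maps $\g^p\to\g$. By Hilbert's basis theorem, the module they generate over the polynomials on $\g^p$ is generated by finitely many of them, say $H_1,\ldots,H_r$. We include the $Y_j$ among these. Each $[H_a,H_b]$ is a combination of $H_1,\ldots,H_r$ with polynomial coefficients, and these coefficients are bounded when all $|Y_j|\leq1$. Hence $Q=\conv\{\pm H_a(Y)\}$ satisfies (1), and it spans $\s$.

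For the rest we may assume $d\geq1$. Choose among the $H_a(Y)$ a basis of $\s$ of maximal volume, and use it to identify $\s$ with $\R^d$. By Cramer's rule, $Q\subset[-1,1]^d$. We thus obtain a Lie bracket on $\R^d$ with structure constants bounded by $\kappa$, and vectors $y_1,\ldots,y_p\in[-1,1]^d$ such that each standard basis vector is one of the $H_a(y)$. The set of all such data is compact, and for each of them the $y_j$ generate the Lie algebra.

Fix one such datum and a Lie group with this Lie algebra. We follow Krener's argument \cite{Krener}. Suppose that $k<d$ and that $t\mapsto\exp(t_1y_{j_1})\cdots\exp(t_ky_{j_k})$ is an embedding on a nonempty open subset of $(-\delta,\delta)^k$. The fields $y_j$ cannot all be tangent to the image, since then all their brackets would be. Appending a suitable factor therefore raises the rank to $k+1$ at some point. Starting from $k=0$, we find $j_1,\ldots,j_d$ and $\tau\in(-\delta,\delta)^d$ at which the rank is $d$.

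The right trivialized differential of this product map is the matrix $\Theta(t)$ with columns
\[
e^{t_1\ad y_{j_1}}\cdots e^{t_{i-1}\ad y_{j_{i-1}}}y_{j_i}\quad(i=1,\ldots,d).
\]
It is entire in $t$ and jointly continuous in $t$ and the datum. Thus $\Theta^{-1}$ is bounded on a polydisc around $\tau$, uniformly for all nearby data. Compactness gives (2), with $V_Z=\Theta^{-1}Z$.

As to (3), start at $\tau$ and follow the flows of $V_{Z_k},\ldots,V_{Z_1}$ for the times $s_k,\ldots,s_1$. We stay within distance $\eta$ of $\tau$. If $t$ is the end point, the given product equals $\Phi(t)\Phi(\tau)^{-1}$.
\end{proof}

\section{Separate and joint estimates}\label{sec:joint}

In this section we show that bounds on the powers of the $X_j$ imply bounds on all words in the $X_j$. The tool is a smoothing operator composed of averages along one-parameter groups. The map $\Phi$ may be singular at $0$. We therefore place the kernels near $\tau$ and let them extrapolate to $0$.

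\begin{lemma}\label{lem:smoothing}
Let $p\geq1$. There is $C_1\geq1$ with the following property. If $|Y_j|\leq\rho\leq1$ for $j=1,\ldots,p$ and $\ell\geq1$ is an integer, then there is a linear operator $J$ on $C^\infty(G)$ such that
\begin{align}
|f(x)-Jf(x)|&\leq C_1^\ell\max_j\sup_{\ball(x,n\rho)}|Y_j^{d_j}f|/d_j!\,,\label{eq:jackson}\\
|WJf(x)|&\leq C_1^\ell\,m!\sup_{\ball(x,n\rho)}|f|\label{eq:bernstein}
\end{align}
for all $f$ and $x$, all integers $1\leq d_j\leq\ell$, and all words $W$ in the $Y_j$ of length $m\leq\ell$.
\end{lemma}

\begin{proof}
If all $Y_j$ vanish, take $J=1$. Otherwise apply Lemma~\ref{lem:chow} with $\delta=1$. Below, $C$ denotes various constants depending on $G$ and $p$ only.

Put $I_i=[\tau_i-\eta,\tau_i+\eta]$ and $\psi_i(t)=(1-(t-\tau_i)^2/\eta^2)^\ell$. Give the real polynomials of degree less than $\ell$ the norm of $L_2(I_i,\psi_i\,dt)$. On the middle half of $I_i$ we have $\psi_i\geq(3/4)^\ell$. Expansion in the Legendre polynomials of that half shows that $|P(z)|\leq C^\ell\Vert P\Vert$ for complex $|z|\leq1$. Let $q_i$ be the polynomial representing evaluation at $0$, and put $k_i=q_i\psi_i$. Then
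\[
\int_{I_i}k_iP\,dt=P(0)\quad(\deg P<\ell),\qquad|k_i(z)|\leq C^\ell\quad(|z-\tau_i|<2\eta).
\]
Define
\[
J_if(x)=\int_{I_i}k_i(t)f(x\exp tY_{j_i})\,dt,\qquad J=J_1\cdots J_d.
\]
Taylor's formula bounds $(1-J_i)f$ in terms of the derivative of order $d_{j_i}$ along $Y_{j_i}$. Since $1-J=\sum_iJ_1\cdots J_{i-1}(1-J_i)$, we obtain \eqref{eq:jackson}.

Next, $Jf(x)=\int_Ik(t)f(x\Phi(t))\,dt$, where $I=\prod I_i$ and $k(t)=\prod k_i(t_i)$. By Lemma~\ref{lem:chow}(2) and integration by parts, applying $Y_j$ to this integral replaces $k$ by $-\dive(kV_{Y_j})$. This can be done $m\leq\ell$ times without boundary terms, because $k$ vanishes to order $\ell$ on $\partial I$. At each step we apply Cauchy's estimate, reducing the radius of $\Delta$ by $\eta/m$. The final kernel is bounded on $I$ by $C^\ell(Cm)^m$, which proves \eqref{eq:bernstein}.
\end{proof}

\begin{proposition}\label{prop:joint}
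Let $K\geq4p$ be an integer. There is a constant $C_2$, depending on $G$ and $K$ only, with the following property. Let $|Y_j|\leq1$, and let $W$ be a word of length $m$ in $Y_1,\ldots,Y_p$ in which $Y_j$ occurs $a_j\geq1$ times. If $f\in C^\infty(G)$ satisfies
\[
|f|\leq1,\qquad|Y_j^{Ka_j}f|\leq(Ka_j)!\quad(j=1,\ldots,p)
\]
on $\ball(g,1)$, then $|Wf(g)|\leq C_2^m\,m!$.
\end{proposition}

\begin{proof}
Put $d_j=Ka_j$, $\ell=2Km$, $b=\max(16C_1^2,2n+1)$ and $\Lambda=b^\ell$. For $r\geq1$ let $J^{(r)}$ be the operator of Lemma~\ref{lem:smoothing} for the vectors $Y_j^{(r)}=\Lambda^{-r/d_j}Y_j$, with $\rho=b^{-r}$. Define
\[
f_0=f,\qquad u_r=J^{(r)}f_{r-1},\qquad f_r=f_{r-1}-u_r.
\]
Let $e_r$ be the supremum of $|f_r|$ on the ball with center $g$ and radius $\frac12+n\sum_{s>r}b^{-s}$. These radii are at most $1$.

We claim that $e_r\leq\Lambda^{-r/2}$. This is clear for $r=0$. For $r\geq1$ write
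\[
f_r=(1-J^{(r)})f-\sum_{s=1}^{r-1}(1-J^{(r)})u_s.
\]
We apply \eqref{eq:jackson} to $f$ with the exponents $d_j$, and to $u_s$ with the exponents $2d_j$. Since $(Y_j^{(r)})^{2d_j}=\Lambda^{-2(r-s)}(Y_j^{(s)})^{2d_j}$, the derivatives of $u_s$ can be estimated by \eqref{eq:bernstein}. By the choice of the radii and the induction hypothesis,
\begin{align*}
e_r&\leq C_1^\ell\Lambda^{-r}+C_1^{2\ell}\sum_{s=1}^{r-1}\Lambda^{-2(r-s)}e_{s-1}\\
&\leq\Lambda^{-r/2}\bigl(C_1^\ell\Lambda^{-1/2}+2C_1^{2\ell}\Lambda^{-1}\bigr)\leq\Lambda^{-r/2}.
\end{align*}
This proves the claim. In particular, $f=\sum_ru_r$ on $\ball(g,\frac12)$.

The word $W$ is $\Lambda^{rp/K}$ times the same word in the $Y_j^{(r)}$, and $p/K\leq1/4$. Hence \eqref{eq:bernstein} gives
\[
|Wu_r|\leq C_1^\ell\,m!\,\Lambda^{r/4}\Lambda^{-(r-1)/2}\quad\text{on }\ball(g,\tfrac12).
\]
The same bound holds for every subword of $W$, so the series may be differentiated term by term. As $\Lambda\geq16$, we find $|Wf(g)|\leq C_1^\ell\Lambda^{1/2}m!=(C_1^2b)^{Km}m!$.
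\end{proof}

\begin{corollary}\label{cor:joint}
Suppose $\mu_j(m)\geq m$ for all $j$ and $m$, and put $K=4p$. For each $A$ there is $A'$ with the following property. If $\omega>0$ and $|X_j^mf|\leq\omega A^mM_j(m)$ on $\ball(g,1)$ for all $j$ and all $m\geq0$, then
\[
|X_{j_m}\cdots X_{j_1}f(g)|\leq\omega\,(A')^m\prod_{k=1}^m\mu_{j_k}(Kk)
\]
for all $m$ and all $j_1,\ldots,j_m$.
\end{corollary}

\begin{proof}
We may assume $A\geq\max_j|X_j|$. Let the index $j$ occur $a_j$ times, and discard the indices with $a_j=0$. Apply the proposition to $f/\omega$ and
\[
Y_j=A^{-1}\bigl((Ka_j)!/M_j(Ka_j)\bigr)^{1/(Ka_j)}X_j.
\]
Since $(Ka_j)!^{1/K}\geq a_j!$ and $m!\leq p^m\prod a_j!$, the left-hand side is at most
\[
\omega(pAC_2)^m\prod_jM_j(Ka_j)^{1/K}\leq\omega(pAC_2)^m\prod_j\prod_{i=1}^{a_j}\mu_j(Ki).
\]
Finally, the $i$th occurrence of $j$ in $j_1,\ldots,j_m$ has position at least $i$.
\end{proof}

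\section{Quasi-analytic classes on $G$}\label{sec:qa}

We now determine when $C\{B\}$ and $\Cloc$ are quasi-analytic.

\subsection{Divergent scales}

\begin{theorem}\label{thm:bang}
If the scale $B$ diverges, then $C\{B\}$ is quasi-analytic.
\end{theorem}

\begin{proof}
Let $f\in C\{B\}$ be flat at $x$. After dividing $f$ by a constant we have $|Y_m\cdots Y_1f|\leq A^m\omega$ for $Y_k\in B_k$, where $\omega(y)=e^{a|y|}$. Put
\[
F_j(y)=(2A)^{-j}\sup_{Y_k\in B_k}|Y_j\cdots Y_1f(y)|,\qquad
\beta_m(y)=\max\Bigl(2^{-m},\max_{0\leq j<m}\frac{F_j(y)}{\omega(y)}\Bigr).
\]
Let $b=\max_{Y\in B_1}|Y|$. Suppose that $Y\in B_m$, $t\geq0$ and $j<m$. Since $Y\in B_k$ for all $k\leq m$, and $F_m\leq2^{-m}\omega$, Taylor's formula gives
\begin{align*}
F_j(y\exp tY)&\leq\sum_{i<m-j}\frac{(2At)^i}{i!}F_{j+i}(y)+\frac{(2At)^{m-j}}{(m-j)!}2^{-m}e^{abt}\omega(y)\\
&\leq e^{(2A+ab)t}\beta_m(y)\omega(y).
\end{align*}
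Therefore $\beta_m(y\exp tY)\leq e^{2(A+ab)t}\beta_m(y)$.

Choose $c$ with $e^{2(A+ab)c}=2$. If $m\geq2$ and $\beta_m(y)\leq2^{-m}$, then $\beta_m\leq2^{1-m}$ on $y\Pi_m(c)$, and hence $\beta_{m-1}\leq2^{1-m}$ there. By flatness, $\beta_{N'}(x)=2^{-N'}$ for every $N'$. For $N'\geq N\geq2$ it follows that $\beta_{N-1}\leq2^{1-N}$ on $x\Pi_{N'}(c)\cdots\Pi_N(c)$. Thus $|f|\leq2^{1-N}\omega$ on the dense set $x\Gamma(N,c)^{-1}$, hence everywhere. Since $N$ is arbitrary, $f=0$.
\end{proof}

\subsection{Scales that do not diverge}

In this subsection we write $\Vert F\Vert=\Vert F\Vert_2+\Vert F\Vert_\infty$. This norm is invariant under $R$.

\begin{theorem}\label{thm:converse}
Let $B$ be a regular scale that does not diverge. Then there is a nonzero $f\in C^\infty(G)$ that vanishes on a nonempty open set, satisfies $\Vert Df\Vert<\infty$ for all $D\in\env$, and for some $A$ satisfies
\[
\Vert Y_m\cdots Y_1f\Vert\leq A^{m+1}\quad(m\geq0,\ Y_k\in B_k).
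\]
\end{theorem}

\begin{proof}
Multiplying $B$ by a constant, we may assume that $B_1$ lies in the unit ball. Fix $N$ and $c$ such that $\Gamma(N,c)$ is not dense. Choose $g_0\in G$ and an open neighborhood $U$ of $e$ with $U\Gamma(N,c)\cap Ug_0=\emptyset$. We will obtain $f$ by averaging a test function infinitely often.

\emph{Step 1: closing the scale under brackets.}
We use Lemma~\ref{lem:chow} with $p=n$ and $\delta=\min(1,c/(4n))$. For each $m$ choose $Y_1,\ldots,Y_n\in mB_m$ with $mB_m\subset\sum_j[-1,1]Y_j$. A basis of the span of $B_m$ of maximal volume in $mB_m$, padded with zeros, will do. Let $Q_m$ be the corresponding set from the lemma, and put $\lambda=n\kappa$.

Let $P_m$ be the intersection of all compact convex symmetric sets $S\supset mB_m$ with $[S,S]\subset\lambda S$. One such set is $nQ_m$. By regularity the $P_m$ decrease, so that
\begin{equation}\label{eq:hull}
mB_m\subset P_m\subset nQ_m,\qquad[P_i,P_k]\subset\lambda P_k\quad(k\leq i).
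\end{equation}
Put $C_3=6(n+1)$, and let $\epsilon>0$ be so small that
\begin{equation}\label{eq:epsilon}
n\epsilon\leq\eta/C_0,\qquad\lambda^2\epsilon^2+2e\lambda C_3\epsilon\leq1.
\end{equation}
In particular, $\lambda\epsilon\leq1/2$. Write $r_i=\epsilon/i$. For even $\ell$, Lemma~\ref{lem:chow}(3) gives
\[
\exp(r_\ell P_\ell)\cdots\exp(r_{2\ell-1}P_{2\ell-1})\subset\Pi_\ell(2n\delta\ell)\subset\Pi_{\ell/2+1}(c)\cdots\Pi_\ell(c).
\]
Taking $\ell=2N,4N,8N,\ldots$, we obtain
\begin{equation}\label{eq:support}
\exp(r_{2N}P_{2N})\cdots\exp(r_iP_i)\subset\Gamma(N,c)\quad(i\geq2N).
\end{equation}

\emph{Step 2: the effect of one average.}
The span $\s_i$ of $P_i$ is a subalgebra. Let $|\,.\,|_i$ be the norm on $\s_i$ with unit ball $P_i$, and let $\phi_i$ be the probability density on $\s_i$ proportional to $\max(0,1-|Z|_i/r_i)$. For $F\in C_c^\infty(G)$ put
\[
S_iF=\int_{\s_i}\phi_i(Z)R(\exp Z)F\,dZ,\qquad\nu_m(F)=\sup_{Y_k\in P_k}\Vert Y_m\cdots Y_1F\Vert.
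\]
If $\s_i=0$, then $S_i$ is the identity. We claim that, with $x=\lambda r_im$,
\begin{align}
\nu_m(S_iF)&\leq e^x\nu_m(F)&&(m<i),\label{eq:first}\\
\nu_m(S_iF)&\leq(1+x^2)\nu_m(F)+r_ix\,\nu_{m+1}(F)&&(m<i),\label{eq:second}\\
\nu_i(S_iF)&\leq(C_3/r_i)\,\nu_{i-1}(F).\label{eq:gain}
\end{align}

Let $W=Y_m\cdots Y_1$ with $Y_k\in P_k$ and $m<i$. Then
\[
WR(\exp Z)=R(\exp Z)W_Z,\qquad W_Z=(e^{-\ad Z}Y_m)\cdots(e^{-\ad Z}Y_1).
\]
Expand $W_Z=\sum_{l\geq0}W_Z^{(l)}$ into terms that are homogeneous of degree $l$ in $Z$. For $Z\in r_iP_i$, \eqref{eq:hull} gives $\Vert W_Z^{(l)}F\Vert\leq\nu_m(F)x^l/l!$. This proves \eqref{eq:first}.

Since $x\leq1/2$, the terms with $l\neq1$ contribute at most $(1+x^2)\nu_m(F)$ to $\Vert WS_iF\Vert$. As $\phi_i$ is even, the term with $l=1$ equals
\[
\int\phi_i(Z)\,(R(\exp Z)-1)W_Z^{(1)}F\,dZ.
\]
Now $\Vert(R(\exp Z)-1)W_Z^{(1)}F\Vert\leq\Vert ZW_Z^{(1)}F\Vert\leq r_ix\,\nu_{m+1}(F)$, because $Z\in r_iP_{m+1}$. This proves \eqref{eq:second}.

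For \eqref{eq:gain} we may assume $\s_i\neq0$. Take $m=i-1$ and $Y\in P_i$, and consider on $r_iP_i$ the vector field
\[
V(Z)=\frac{\ad Z}{e^{\ad Z}-1}\,Y\in\s_i.
\]
By the formula for the differential of $\exp$, the operator $YR(\exp Z)$ is the derivative of $Z\mapsto R(\exp Z)$ along $V$. Integration by parts therefore yields
\[
YWS_iF=-\int R(\exp Z)\bigl(\dive(\phi_iV)\,W_Z+\phi_i\,\partial_VW_Z\bigr)F\,dZ.
\]
The $k$th Taylor coefficient of $z/(e^z-1)$ has modulus at most $2^{-k}$, and $\ad Z$ has norm at most $\lambda|Z|_i\leq1/2$ on $\s_i$. Hence $|V|_i\leq2$ and $|\dive V|\leq n\lambda$. It follows that
\[
\int|\dive(\phi_iV)|\,dZ\leq2(n+1)/r_i+n\lambda.
\]
Differentiating the expansion of $W_Z$ gives $\Vert(\partial_VW_Z)F\Vert\leq2\lambda i\,e^x\nu_{i-1}(F)$. Together with $e^x\leq2$ and $\lambda i\leq1/(2r_i)$, these estimates prove \eqref{eq:gain}.

\emph{Step 3: iteration.}
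Take a nonzero $F\in C_c^\infty(U)$. Put $F_{2N-1}=F$ and $F_i=S_iF_{i-1}$ for $i\geq2N$. By \eqref{eq:support}, each $F_i$ vanishes outside $U\Gamma(N,c)$, hence on $Ug_0$. Let $A_0=C_3/\epsilon$. We show that, for some constant $C_4$,
\begin{equation}\label{eq:induction}
\nu_m(F_i)\leq b(m,i):=C_4A_0^m\,m!\,e^{m-m^2/i}\quad(0\leq m\leq i,\ i\geq2N-1).
\end{equation}
We choose $C_4$ so that this holds for $i=2N-1$. Assume that it holds for $i-1$.

If $m\leq i-2$, then $b(m+1,i-1)\leq eA_0(m+1)\,b(m,i-1)$. So \eqref{eq:second} and \eqref{eq:epsilon} give
\[
\nu_m(F_i)\leq\Bigl(1+(\lambda^2\epsilon^2+2e\lambda C_3\epsilon)\frac{m^2}{i^2}\Bigr)b(m,i-1)\leq b(m,i).
\]
If $m=i-1$, then $b(m,i)/b(m,i-1)=e^{(i-1)/i}\geq e^{1/2}$, and we use \eqref{eq:first}. If $m=i$, then \eqref{eq:gain} gives $\nu_i(F_i)\leq A_0i\,b(i-1,i-1)=b(i,i)$. This proves \eqref{eq:induction}.

\emph{Step 4: the limit.}
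Let $Z_l$ be independent random vectors with densities $\phi_l$, and put $h_i=\exp Z_i\cdots\exp Z_{2N}$. For $D\in\env$, the function $DF_i$ is the expectation of $R(h_i)(\Ad(h_i^{-1})D)F$. Fix a Hilbert norm on the finite dimensional space of elements of $\env$ of order at most $k$. Since $Z_l\in l^{-1}P_1$ has mean zero, Taylor's formula gives
\[
\mathbb E\,|e^{-\ad Z_l}D|^2\leq(1+c_k/l^2)|D|^2
\]
on this space, with $c_k$ independent of $l$ and $\epsilon$. By independence, $\mathbb E\,|\Ad(h_i^{-1})D|^2$ is bounded. Thus $\Vert DF_i\Vert$ is bounded for each $D$, uniformly in $i$ and $\epsilon$.

Using once more that $Z_i$ has mean zero, we obtain
\[
\Vert F_i-F_{i-1}\Vert\leq\sup_{Z\in r_iP_i}\Vert Z^2F_{i-1}\Vert\leq C\epsilon^2/i^2,
\]
with $C$ independent of $\epsilon$. Hence $F_i$ converges to a function $f$, and $f\neq0$ if $\epsilon$ is small enough. Landau's inequality $\Vert Xu\Vert^2\leq4\Vert u\Vert\,\Vert X^2u\Vert$ for $X\in\g$ shows, by induction on the order of $D$, that every $DF_i$ converges. So $f$ is smooth, all $\Vert Df\Vert$ are finite, and $f$ vanishes on $Ug_0$. Finally, $kB_k\subset P_k$ and \eqref{eq:induction} give $\Vert Y_m\cdots Y_1f\Vert\leq C_4(eA_0)^m$ for $Y_k\in B_k$.
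\end{proof}

\begin{corollary}
For a regular scale $B$, the class $C\{B\}$ is quasi-analytic if and only if $B$ diverges.
\end{corollary}

\subsection{Local classes}

Here no condition is imposed on the positive nondecreasing sequences $\mu_j$. Let $H$ be the closure of the subgroup generated by the one-parameter groups of the Carleman directions.

\begin{theorem}\label{thm:local}
If $H=G$, then $\Cloc$ is quasi-analytic. If $H\neq G$, then $\Cloc$ contains a nonzero function that vanishes on a nonempty open set.
\end{theorem}

\begin{proof}
Let $f\in\Cloc$ be flat at $x$, and let $X_j$ be a Carleman direction. We may assume $\mu_j(m)\geq m$. Fix $T>0$ and a basis $E_1,\ldots,E_n$ of $\g$. On the compact set of points within distance $1$ of the arc $x\exp([-T,T]X_j)$, the functions $E_i^mf$ satisfy bounds as in Corollary~\ref{cor:joint} for some sufficiently large sequences. We apply that corollary to $X_j,E_1,\ldots,E_n$. For each word $D$ of length $l$ in the $E_i$ it gives a constant $A$ such that
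\[
|X_j^mDf|\leq A^{m+1}\prod_{k=1}^m\mu_j(K(k+l))\quad(m\geq0)
\]
on the arc. By monotonicity, $\sum_k1/\mu_j(K(k+l))=\infty$. The Denjoy--Carleman theorem shows that $Df$ vanishes on the arc. Thus the closed set of points where $f$ is flat is invariant under right translation by $H$. This proves the first statement.

Now let $H\neq G$, so that $G/H$ is an analytic manifold of positive dimension. Let $\mu(m)$ be the minimum of $m^2$ and of the $\mu_j(m)$ for which $X_j$ is not a Carleman direction. Put $M_0(m)=\mu(1)\cdots\mu(m)$. Then $\sum1/\mu(m)<\infty$, and hence $\inf_m\mu(m)/m>0$. A tensor product of functions of one variable gives a nonzero $\varphi$, with small support in an analytic chart of $G/H$, such that $|\partial^\alpha\varphi|\leq C^{|\alpha|+1}M_0(|\alpha|)$. The function $f(g)=\varphi(gH)$ vanishes on an open set and is annihilated by the Carleman directions.

Let $X_j$ be one of the other directions, and let $g$ range over a compact set, with $gH$ in the support of $\varphi$. In the chart, the curves $\gamma(t)=g\exp(tX_j)H$ extend holomorphically to a fixed disc $|t|\leq\rho$, on which $|\gamma(t)-\gamma(0)|\leq1$. To compute $X_j^mf(g)=(\varphi\circ\gamma)^{(m)}(0)$ we may replace $\varphi$ by its Taylor polynomial of degree $m$ at $\gamma(0)$. Cauchy's estimate gives
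\[
|X_j^mf(g)|\leq m!\,\rho^{-m}\sum_{k=0}^mC^{k+1}n^k\frac{M_0(k)}{k!}\leq A^{m+1}M_0(m),
\]
where the last step uses $\inf_m\mu(m)/m>0$. As $M_0\leq M_j$, we have $f\in\Cloc$.
\end{proof}

\section{Subspaces with equal closure}\label{sec:closure}

We can now pass from functions to vectors, by the duality argument outlined in \cite[Section 7.1]{deJeu}. Let $v$ be a smooth vector of a representation $(\pi,V)$. For $T\in V'$ put $f_T(g)=\langle T,\pi(g)v\rangle$. A compactly supported distribution $D$ on $G$ acts on $v$ in the usual way, so that $\langle T,\pi(D)v\rangle=\langle D,f_T\rangle$. We identify $\env$ with the distributions supported at $e$.

\begin{definition}\label{def:admissible}
A space $L$ of compactly supported distributions on $G$ is \emph{admissible} if every smooth function annihilated by $L$ is flat at some point.
\end{definition}

Clearly $\env$ is admissible, and so is $C_c^\infty(\Omega)$ for any nonempty open $\Omega\subset G$. The span of the point masses on a set $E$ is admissible if $\overline E$ has positive Haar measure, because a smooth function is flat at every density point of its zero set.

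\begin{theorem}[Subspaces with equal closure]\label{thm:general}
Let $V$ be a topological vector space. For each $i$ in an index set, let $v_i$ be a smooth vector in a representation $(\pi_i,V_i)$ of a connected Lie group, and let $\phi_i:V_i\to V$ be continuous and linear. Suppose that each $v_i$ is of some class $M$ for which one of the following holds:
\begin{enumerate}
\item the Carleman directions generate a dense subgroup; or
\item $\pi_i$ has moderate growth, $\mu_j(m)\geq m$, and the scale \eqref{eq:scale} diverges.
\end{enumerate}
Then the closure of $\sum_i\phi_i(\pi_i(L_i)v_i)$ is the same for all choices of admissible spaces $L_i$.
\end{theorem}

\begin{proof}
The closure in question is determined by the closures of the $\pi_i(L_i)v_i$. It is therefore enough to show that a single such vector $v$ has the equal closure property. Suppose that $T$ annihilates $\pi(L)v$, where $L$ is admissible. Then $f_T$ is flat at some point. Note that $X_j^mf_T(g)=\langle T,\pi(g)\pi(X_j)^mv\rangle$.

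In the first case $f_T\in\Cloc$, since $\pi$ is equicontinuous on compact sets. So $f_T=0$ by Theorem~\ref{thm:local}. In the second case $|X_j^mf_T(g)|\leq A^{m+1}M_j(m)e^{a|g|}$ for some $A$ and $a$. Corollary~\ref{cor:joint} and multilinearity show that $f_T\in C\{B'\}$, where $B'_m=B_{Km}$. This scale diverges by Remark~\ref{rem:dilation}, so $f_T=0$ by Theorem~\ref{thm:bang}.

In both cases $T$ annihilates $\pi(L')v$ for every admissible $L'$. The Hahn--Banach theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:all} and \ref{thm:main}]
The positive statements are contained in Theorem~\ref{thm:general}. For the converses we let $G$ act by $R$.

In Theorem~\ref{thm:all} we use the Fr\'echet space $C(G)$ and the function $f$ from Theorem~\ref{thm:local}. In Theorem~\ref{thm:main}(2) the scale \eqref{eq:scale} is regular, and we use $L_2(G)$ and the function $f$ from Theorem~\ref{thm:converse}. The choice $Y_k=X_j/\mu_j(k)$ gives $\Vert X_j^mf\Vert_2\leq A^{m+1}M_j(m)$.

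In both cases $f$ is a nonzero smooth vector of class $M$ that vanishes on a nonempty open set. Every element of the closure of $\env f$ vanishes on that set, whereas some right translate of $f$ does not.
\end{proof}

\begin{remark}
Suppose that $G$ has a bi-invariant metric, as abelian and compact groups do. Every element of $\Gamma(N,c)$ is then within distance $c\sum_j\sum_{m\geq N}|X_j|/\mu_j(m)$ of $H$, where $j$ runs over the directions that are not Carleman directions. So $B$ diverges precisely when $H=G$.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{The spaces $\opw$}

We first check that the quasi-analytic case of \cite[Theorems 4.13 and 5.1]{deJeu} is included. Let $w$ satisfy \eqref{eq:qa}. By \cite[Theorem 3.22]{deJeu} we may replace $w$ by a strictly positive quasi-analytic majorant for which $\opw$ is a Fr\'echet space. The group $\R^n$ acts on $\opw$ by multiplication with $e^{i(\lambda,x)}$, and $1$ is a smooth vector \cite[Corollary 4.7]{deJeu}. It is of class $M$ for
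\[
X_j=v_j,\qquad M_j(m)=\Vert(v_j,x)^mw\Vert_\infty/\Vert w\Vert_\infty,
\]
and each $X_j$ is a Carleman direction. Here $\pi(\env)1$ is the space of polynomials. The space $\pi(C_c^\infty(\R^n))1$ consists of the Fourier transforms of the test functions, and is dense in $\opw$. Theorem~\ref{thm:general} now gives the result recalled in Section~\ref{sec:intro}.

\subsection{The unitary dual}

Let $\{(\pi_\lambda,H_\lambda)\}$ be any family of unitary representations of $G$. As a weight we take a family $w$ of bounded operators $w_\lambda$ on $H_\lambda$, with range in the smooth vectors, such that $\sup_\lambda\Vert\pi_\lambda(D)w_\lambda\Vert<\infty$ for all $D\in\env$. Suppose that
\[
\sup_\lambda\Vert\pi_\lambda(X_j)^mw_\lambda\Vert\leq A^{m+1}M_j(m),
\]
where $\mu_j(m)\geq m$ and the scale \eqref{eq:scale} diverges.

The group acts isometrically by left multiplication on the Banach space of bounded families of operators. By Taylor's formula, $w$ is a smooth vector in the closed subspace on which this action is continuous. Theorem~\ref{thm:main} shows that the Fourier transforms $\lambda\mapsto\pi_\lambda(D)$ of the enveloping algebra, of the group algebra and of $C_c^\infty(G)$ have equal closure for the seminorm $S\mapsto\sup_\lambda\Vert S(\lambda)w_\lambda\Vert$. This is the equality of closures sought in \cite[Section 7.1]{deJeu}. It needs no assumption on the structure of $G$.

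\subsection{The group $\SL$}

Let $X_1$ and $X_2$ be the two nilpotent matrices from Section~\ref{sec:intro}. Divergence is then an oscillation property of a system of differential equations, and it can be decided by a Riccati argument as in Hille's work \cite{Hille}.

\begin{proposition}\label{prop:sl2}
The scale \eqref{eq:scale} on $\SL$ diverges if and only if
\[
\sup_m\Bigl(\sum_{k\leq m}\frac1{\mu_1(k)}\Bigr)\Bigl(\sum_{k\geq m}\frac1{\mu_2(k)}\Bigr)
=\sup_m\Bigl(\sum_{k\leq m}\frac1{\mu_2(k)}\Bigr)\Bigl(\sum_{k\geq m}\frac1{\mu_1(k)}\Bigr)=\infty.
\]
\end{proposition}

\begin{proof}
An automorphism of the group interchanges $X_1$ and $X_2$, so the two indices play symmetric roles.

Suppose that the first supremum is finite. On $[m,m+1)$ put $a=1/\mu_1(m)$ and $b=1/\mu_2(m)$. Let $u(t)=1+\int_1^ta$ and $s(t)=\int_t^\infty b$. Then $us\leq C$ for some $C$, and integration by parts gives
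\[
\int_1^tbu^2\leq s(1)+2\int_1^tsua\leq2Cu(t).
\]
Every element of $\Gamma(1,c)$ is the end point of a path $\gamma$ with $\gamma(1)=e$ and $\gamma'=\gamma\,(\alpha_1X_1+\alpha_2X_2)$, where $|\alpha_1|\leq ca$ and $|\alpha_2|\leq cb$. The quotient $y=\gamma_{12}/\gamma_{11}$ satisfies
\[
y(1)=0,\qquad y'=\alpha_1-\alpha_2y^2,\qquad\gamma_{11}'=\alpha_2y\,\gamma_{11}.
\]
As long as $|y|\leq u$ we have $|y|\leq c(1+2C)u$. If $c(1+2C)<1$, it follows that $|y|<u$ and $\gamma_{11}>0$ throughout. So $\Gamma(1,c)$ is not dense.

Conversely, let both suprema be infinite. If both $X_j$ are Carleman directions, then $\Gamma(N,c)=G$. Otherwise we may assume that $\sum1/\mu_2(k)<\infty$, and then $\sum1/\mu_1(k)=\infty$. Fix $N$, $c$ and $\rho\geq2$, and put $s_m=\frac c2\sum_{k\geq m}1/\mu_2(k)$. By hypothesis there are arbitrarily large $m$ with $c\sum_{N\leq k<m}1/\mu_1(k)\geq\rho/s_m$. For such $m$, the set $\Gamma(N,c)$ contains
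\[
\exp(yX_1)\exp(s_mX_2)\exp(zX_1)\quad(|y|\leq\rho/s_m,\ z\in\R).
\]
These are exactly the elements of $\SL$ with first column $(\xi,s_m)^t$ and $|\xi-1|\leq\rho$.

Since $s_m\to0$ and $\rho$ is arbitrary, this has two consequences. First, the closure of every $\Gamma(N,c)$ contains the group $P$ of upper triangular matrices. Second, $\Gamma(N,c)$ meets every coset $gP\neq P$, because such a coset is determined by the ratio of the entries of the first column. If $g\in\Gamma(N,c)$, then $g\Gamma(N',c)\subset\Gamma(N,c)$ for large $N'$, so $gP$ lies in the closure of $\Gamma(N,c)$. Hence $\Gamma(N,c)$ is dense.
\end{proof}

For the sequences \eqref{eq:example} the second supremum is always infinite, and so is the first if $\beta\leq1$. For $\beta>1$ the first product is of order $\log^{2-\beta}m$. This gives the threshold $\beta<2$ stated in Section~\ref{sec:intro}.

\begin{remark}\label{rem:mautner}
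Theorem~\ref{thm:main}(2) is false if no condition at all is imposed on the $\mu_j$. On $\SL$ keep $X_1$, take $X_2=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and let $\mu_1=\mu_2=1$. The scale does not diverge, since $\Gamma(N,c)\subset P$.

Let $v$ be of class $M$ in a unitary representation. Then $t\mapsto\pi(\exp tX_2)v$ is analytic. The spectral measure of $\pi(\exp tX_2)v$ with respect to $i\pi(X_1)$ is supported in $e^{-2t}[-A,A]$. The spectral projection for the complement of any neighborhood of $0$ therefore annihilates this vector for large $t$, hence for $t=0$. Thus $\pi(X_1)v=0$. By the Mautner phenomenon \cite{Moore}, $v$ is fixed by $\SL$, so that it trivially has the equal closure property.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bang}
T.~Bang, The theory of metric spaces applied to infinitely differentiable functions, {\it Math.\ Scand.} {\bf 1} (1953), 137--152.

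\bibitem{BP}
M.~Bhowmik and S.~Pradhan, Uniqueness results for quasi-analytic functions on compact Lie groups and homogeneous spaces, arXiv:2606.04524.

\bibitem{BPR}
M.~Bhowmik, S.~Pusti and S.K.~Ray, A theorem of Chernoff on quasi-analytic functions for Riemannian symmetric spaces, arXiv:2103.07667.

\bibitem{Chernoff}
P.R.~Chernoff, Quasi-analytic vectors and quasi-analytic functions, {\it Bull.\ Amer.\ Math.\ Soc.} {\bf 81} (1975), 637--646.

\bibitem{terElst}
A.F.M.~ter Elst, Gevrey spaces and their intersections, {\it J.\ Austral.\ Math.\ Soc.\ Ser.\ A} {\bf 54} (1993), 263--286.

\bibitem{FS}
M.~Flato and J.~Simon, Separate and joint analyticity in Lie groups representations, {\it J.\ Funct.\ Anal.} {\bf 13} (1973), 268--276.

\bibitem{GMT}
P.~Ganguly, R.~Manna and S.~Thangavelu, On a theorem of Chernoff on rank one Riemannian symmetric spaces, arXiv:2103.13888.

\bibitem{Goodman}
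R.W.~Goodman, Analytic and entire vectors for representations of Lie groups, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 143} (1969), 55--76.

\bibitem{GW}
R.W.~Goodman and N.R.~Wallach, Whittaker vectors and conical vectors, {\it J.\ Funct.\ Anal.} {\bf 39} (1980), 199--279.

\bibitem{HC}
Harish-Chandra, Representations of a semisimple Lie group on a Banach space.~I, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 75} (1953), 185--243.

\bibitem{Hille}
E.~Hille, Non-oscillation theorems, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 64} (1948), 234--252.

\bibitem{Hormander}
L.~H\"ormander, ``The Analysis of Linear Partial Differential Operators I,'' Springer Verlag, Berlin, 1983.

\bibitem{deJeu}
M.~de Jeu, Subspaces with equal closure, {\it Constr.\ Approx.} {\bf 20} (2004), 93--157; arXiv:math/0111015.

\bibitem{Krener}
A.J.~Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, {\it SIAM J.\ Control} {\bf 12} (1974), 43--52.

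\bibitem{Moore}
C.C.~Moore, The Mautner phenomenon for general unitary representations, {\it Pacific J.\ Math.} {\bf 86} (1980), 155--169.

\bibitem{NSW}
A.~Nagel, E.M.~Stein and S.~Wainger, Balls and metrics defined by vector fields I: Basic properties, {\it Acta Math.} {\bf 155} (1985), 103--147.

\bibitem{Nelson}
E.~Nelson, Analytic vectors, {\it Ann.\ of Math.} {\bf 70} (1959), 572--615.

\bibitem{Nussbaum}
A.E.~Nussbaum, Quasi-analytic vectors, {\it Ark.\ Mat.} {\bf 6} (1965), 179--191.

\bibitem{SS}
E.M.~Stein and B.~Street, Multi-parameter singular Radon transforms III: Real analytic surfaces, {\it Adv.\ Math.} {\bf 229} (2012), 2210--2238.

\end{thebibliography}

\end{document}
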